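\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\F{\mathbb F}\def\PG{{\rm PG}}\def\Tr{{\rm Tr}}
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cO{\mathcal O}\def\cQ{\mathcal Q}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\cV{\mathcal V}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}

\begin{document}
\title{On the quasi-Hermitian varieties invariant under the orthogonal group of a Baer subgeometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavrauw, Lia and Pavese built quasi-Hermitian surfaces of $\PG(3,q^2)$, $q$ odd, from orbits of ${\rm P\Omega}^-(4,q)$, and predicted similar results for ${\rm P\Omega}^\pm(r+1,q)$ in every odd dimension $r$. We prove this prediction and solve the equivalence problem for the resulting varieties. Moreover, for every $r\ge3$ and every prime power $q$, we classify the quasi-Hermitian varieties of $\PG(r,q^2)$ that are invariant under the group ${\rm P\Omega}$ of a non-degenerate quadric of a Baer subgeometry.
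\end{abstract}

\section{Introduction and preliminaries}

Many point sets with few intersection numbers have been found by joining orbits of a classical group. Once such a construction works, one wants to know in which dimensions it persists and whether the group has anything else to offer. We answer both questions for a construction of quasi-Hermitian surfaces.

Let $N_r=(q^{r+1}+(-1)^r)(q^r-(-1)^r)/(q^2-1)$ be the size of a non-degenerate Hermitian variety of $\PG(r,q^2)$. A \emph{quasi-Hermitian variety} \cite{DS} is a set of $N_r$ points meeting each hyperplane in $N_{r-1}$ or $N_{r-1}+(-q)^{r-1}$ points. Such sets yield two-weight codes and strongly regular graphs \cite{CK}. Non-classical examples are given in \cite{A,ACK,DS,P}, and \cite{AS} is a recent survey.

Throughout, $r\ge3$, $m=r+1$, and $Q$ is a non-degenerate quadratic form on $V=\F_q^m$ with polar form $B$. We extend both forms to $W=\F_{q^2}^m$ and write $\bar x$ for the conjugate of $x\in W$. Subspaces fixed by conjugation are called \emph{real}. The real points form a Baer subgeometry $\Sigma$, in which $Q$ defines a quadric $\cO$. Put
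\[
H(x)=B(x,\bar x),\qquad \Delta=H^2-4Q^{q+1},\qquad \cH: H=0,\qquad \cD:\Delta=0 .
\]
Unless $q$ and $r$ are both even, $B$ is non-degenerate and $\cH$ is a non-degenerate Hermitian variety. For even $q$ we have $\cD=\cH$. Let $K$ be the projective group induced by $\Omega(V)$. Here $\Omega(V)$ is the spinor kernel of ${\rm SO}(V)$ for odd $q$. For even $q$ it is the kernel of the Dickson invariant if $r$ is odd, and ${\rm O}(V)\cong{\rm Sp}(r,q)$ if $r$ is even. Standard facts on quadrics and their groups are taken from \cite{HT,KL}.

For $q$ and $r$ odd, Pavese \cite{P} proved that the union of the real lines tangent to $\cO$ or meeting it in a subline is quasi-Hermitian. Lia and Sheekey \cite{LS} identified this union with $\cD$. When $\cO=\cQ^-(3,q)$, the Hermitian Veronese curve, and $q$ is odd, Lavrauw, Lia and Pavese \cite{LLP} obtained quasi-Hermitian surfaces by joining two hypersurfaces $H=\gamma Q^{(q+1)/2}$. The hyperbolic counterpart in $\PG(3,q^2)$ was studied in \cite{LS}, where $\Delta$ is used to recognise the type of a real line. The concluding remarks of \cite{LLP} predict similar results for both types of quadric and all odd $r$.

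Theorem~\ref{main}, in Section~\ref{s2}, confirms this prediction. The choice of orbits comes from \cite{LLP}, and we claim no novelty for the case $r=3$ of that theorem. The proof replaces the count of plane sections by Gauss sums. In Section~\ref{s3} we find all $K$-invariant quasi-Hermitian varieties, for all $r\ge3$ and all $q$ (Theorem~\ref{class}). It turns out that neither parity condition in Theorem~\ref{main} can be dropped, and that further examples exist only for $\cO=\cQ^+(3,q)$. Section~\ref{s4} determines the groups of the varieties of Theorem~\ref{main} and all equivalences between them.

\section{Quasi-Hermitian varieties}\label{s2}

In this section $q$ and $r$ are not both even. We write $\Tr$ for the trace of $\F_{q^2}$ over $\F_q$. For odd $q$, $\chi$ is the quadratic character of $\F_q$, with $\chi(0)=0$.

\subsection{The point orbits of $K$}

Let $U=\F_q\times\F_{q^2}$ and $\Phi(x)=(H(x),Q(x))\in U$. The orbits of $\F_{q^2}^*$ on $U$ under $(h,c)\mapsto(\lambda^{q+1}h,\lambda^2c)$ will be called \emph{classes}. Each point $\langle x\rangle$ has a well-defined class, that of $\Phi(x)$. We also write $\Delta(h,c)=h^2-4c^{q+1}$.

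A non-real point $P=\langle x\rangle$ lies on a unique real line $L_P=\langle x,\bar x\rangle$, on whose real vectors
\begin{equation}\label{bin}
Q(\lambda x+\lambda^q\bar x)=h\lambda^{q+1}+\Tr(c\lambda^2),\qquad (h,c)=\Phi(x).
\end{equation}
Fix $\omega\in\F_{q^2}\setminus\F_q$ and write $x=u+\omega v$ with $u,v\in V$. By \eqref{bin}, prescribing $\Phi(x)$ is the same as prescribing $Q(u)$, $B(u,v)$ and $Q(v)$.

Let $\cZ$, respectively $\cT$, be the set of non-real points $P$ with $L_P$ totally singular, respectively tangent to $\cO$. Then $\cB=\cO\cup\cZ$ is the set $H=Q=0$. The class of $(1,0)$ has size $q-1$. Its points form a set $\cE_\infty$, and their real lines are external to $\cO$. We now describe the classes with $c\ne0$.

For even $q$ there are $q$ of them, of size $q^2-1$, represented by the pairs $(h,1)$. The value $h=0$ gives $\cT$. Among the others, $q/2$ give secant lines $L_P$ and $q/2-1$ give external lines.

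For odd $q$ there are $2q$ of them, of size $(q^2-1)/2$. Each is determined by $\gamma=h/c^{(q+1)/2}$ and the quadratic character of $c$ in $\F_{q^2}$. The discriminant of \eqref{bin} is a non-square times $\Delta$. So $L_P$ is secant if $\chi(\Delta)=-1$ and external if $\chi(\Delta)=1$. Each $\gamma\neq0$ with $\gamma^2\in\F_q$ belongs to one class, on which $\chi(\Delta)=\chi(1-4\gamma^{-2})$. The value $\gamma=0$ belongs to two classes, one for each sign of $\chi(\Delta)$. Put
\[
\Gamma_\pm=\{0\}\cup\{\gamma\in\F_{q^2}^*\mid \gamma^2\in\F_q,\ \chi(1-4\gamma^{-2})=\pm1\},
\]
so that $|\Gamma_-|=q$ and $|\Gamma_+|=q-2$, and define
\begin{align*}
\cS_\alpha&:\ H=\alpha Q^{(q+1)/2},\quad \chi(\Delta)=-1, &&\alpha\in\Gamma_-,\\
\cE_\beta&:\ H=\beta Q^{(q+1)/2},\quad \chi(\Delta)=1, &&\beta\in\Gamma_+.
\end{align*}
The points with $\gamma=\pm2$ are those of $\Sigma_\pm=\{\langle v\rangle\mid v\in V,\ \chi(Q(v))=\pm1\}$, together with the set $\cT_\pm$ of non-real points on the tangents meeting $\Sigma_\pm$.

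\begin{lemma}\label{orbits}
Two points are in the same ${\rm O}(V)$-orbit if and only if they have the same class and are both real or both non-real. These are also the $K$-orbits, unless $\cO=\cQ^+(3,q)$. In that case $\cZ$ splits into two halves, one for each regulus, and for odd $q$ each of $\cT_+,\cT_-$ splits into two halves.
\end{lemma}
\begin{proof}
The first claim is Witt's theorem. An orbit does not split if a point stabilizer maps onto ${\rm O}(V)/\Omega(V)$. Let $L=\langle u,v\rangle\le V$. The reflections in vectors of $L^\perp$ fix $x$. They suffice if $Q$ has rank at least two on $L^\perp$, or if $q$ is even and $Q(L^\perp)\ne0$. Two cases remain.

Let $L$ be a totally singular line and $m\le5$. For odd $q$, the stabilizer of $\langle x\rangle$ contains an element of ${\rm SO}(V)$ multiplying $x$ by a primitive element of $\F_{q^2}$. Its determinant on $L$, and hence its spinor norm, is a non-square. If $m=5$, the stabilizer also contains a reflection. If $m=4$, the two reguli give two orbits.

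Let $L$ be tangent, $m=4$ and $q$ odd. The stabilizer contains a reflection, so there are at most two orbits. In the elliptic case it also contains $-1\in{\rm SO}(V)\setminus\Omega(V)$. In the hyperbolic case $|\cT_\pm|=q(q^2-1)^2/2$ does not divide $|K|=q^2(q^2-1)^2/4$.
\end{proof}

\subsection{Some auxiliary character sums}

Let $q$ be odd and let $\psi$ be a non-trivial additive character of $\F_q$. For $F:W\to\mathbb C$ put $\widehat F(y)=\sum_xF(x)\psi(\Tr\, B(x,y))$. Let $F_\cX$ be the characteristic function of the set consisting of $0$ and the vectors representing points of $\cX$. Then $\widehat F_\cX(0)=1+(q^2-1)|\cX|$, and $\widehat F_\cX(y)=1-|\cX|+q^2|\cX\cap y^\perp|$ for $y\ne0$. Hence $\cX$ is quasi-Hermitian if and only if
\begin{equation}\label{crit}
\widehat F_\cX=q^{2m-1}1_{\{0\}}+(-q)^m\left(F_{\cX^*}-q^{-1}\right)
\end{equation}
for some point set $\cX^*$. By Fourier inversion, $\cX^*$ is then quasi-Hermitian too. This is the usual duality of two-weight codes \cite{CK}.

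For $\tau=(a,b)$ and $\sigma=(h,c)$ in $U$, and $f:U\to\mathbb C$, put
\[
\tau\cdot\sigma=ah+\Tr(bc),\qquad \hat f(\tau)=\sum_\sigma f(\sigma)\psi(-\tau\cdot\sigma),\qquad \delta(\tau)=a^2-b^{q+1}.
\]
On the set $\delta\ne0$ we have the involution $\tau'=(-a,b^q)/\delta(\tau)$, and $\delta(\tau')=1/\delta(\tau)$. Let $g(a,b)=\sum_{\lambda\in\F_{q^2}}\psi(2a\lambda^{q+1}+\Tr(b\lambda^2))$ and $\mathfrak g=\sum_{t\in\F_q}\psi(t^2)$. Then $g(0)=q^2$ and
\begin{equation}\label{gauss}
g(\tau)=\begin{cases}-q\chi(\delta(\tau))&\text{if }\delta(\tau)\ne0,\\ q\,\mathfrak g\cdot(a/b^{(q+1)/2})&\text{if }\delta(\tau)=0,\ \tau\ne0,\end{cases}
\end{equation}
where $a/b^{(q+1)/2}$ is read as the sign $\pm1$. Indeed, in the first case the binary form is hyperbolic exactly when $\delta(\tau)$ is a non-square. In the second case $b=\mu^2$ and $a=\pm\mu^{q+1}$, and the form is $(\mu\lambda\pm\mu^q\lambda^q)^2$.

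The next lemma is a case of the classical formula for the Fourier transform of a quadratic character sum.

\begin{lemma}\label{fourier}
Suppose that $\langle y\rangle$ is a non-real point, or that $\hat f(\tau)=0$ for all $\tau\ne0$ with $\delta(\tau)=0$. Then
\[
\widehat{f\circ\Phi}(y)=q^{2m-3}\hat f(0)1_{\{0\}}(y)+\frac{(-q)^m}{q^3}\sum_{\delta(\tau)\ne0}\chi(\delta(\tau))^m\hat f(\tau')\psi(\tau\cdot\Phi(y)).
\]
\end{lemma}
\begin{proof}
By inversion on $U$, the left-hand side is $q^{-3}\sum_\tau\hat f(\tau)G_\tau$, where
\[
G_\tau=\sum_{x\in W}\psi\big(\tau\cdot\Phi(x)+\Tr\, B(x,y)\big).
\]
The $\F_q$-quadratic form $\tau\cdot\Phi$ has polar form $\Tr\, B(x,a\bar z+bz)$. So $G_\tau=0$ unless $y=a\bar z+bz$ for some $z$. If $\tau\ne0$ and $\delta(\tau)=0$, this forces $a\bar y=b^qy$, so that $y$ is a multiple of a real vector. Under either hypothesis such $\tau$ contribute nothing. The term $\tau=0$ gives the first summand.

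Let $\delta=\delta(\tau)\ne0$. Then $z=(a\bar y-b^qy)/\delta$ and $\tau\cdot\Phi(z)=\frac12\Tr\, B(z,y)=-\tau'\cdot\Phi(y)$. Complete the square and write $Q=\sum d_iX_i^2$. By \eqref{gauss},
\[
G_\tau=\psi(\tau'\cdot\Phi(y))\prod_ig(d_i\tau)=(-q\chi(\delta))^m\psi(\tau'\cdot\Phi(y)).
\]
Now replace $\tau$ by $\tau'$.
\end{proof}

For $\sigma=(h,c)$ with $c\neq0$, let $f_\sigma$ be $1$ on the class of $\sigma$, $1/2$ at $0$, and $0$ elsewhere. Since the stabilizer of $\sigma$ in $\F_{q^2}^*$ is $\{\pm1\}$,
\begin{equation}\label{fsig}
\hat f_\sigma(a,b)=\tfrac12\,g(-ah/2,-bc).
\end{equation}

\begin{lemma}\label{key}
Let $\Delta=\Delta(\sigma)\ne0$ and $\sigma^\sharp=(-\chi(-\Delta)h,c)$. The following hold.
\begin{itemize}
\item[i)] If $\tau\ne0$ and $\delta(\tau)=0$, then $\hat f_\sigma(\tau)=-q\chi(\Delta)/2$.
\item[ii)] If $\delta(\tau)\ne0$, then $\hat f_\sigma(\tau')=\hat f_{\sigma^\sharp}(\tau)$.
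\item[iii)] If $b\ne0$, then $\hat f_\sigma(a,b)+\hat f_\sigma(-a,b)=-q\chi(a^2h^2-4(bc)^{q+1})$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts i) and iii) are immediate from \eqref{gauss} and \eqref{fsig}. For ii), put $\delta=\delta(\tau)$ and $\varepsilon=-\chi(-\Delta)$. We must show that
\[
g(ah/(2\delta),-b^qc/\delta)=g(-\varepsilon ah/2,-bc).
\]
If $a^2h^2\ne4(bc)^{q+1}$, both sides equal $-q\chi(a^2h^2-4(bc)^{q+1})$. If $ah=b=0$, both equal $q^2$. Otherwise both are given by the second case of \eqref{gauss}. We have $\delta^{(q+1)/2}=\chi(\delta)\delta$ and $b^{q(q+1)/2}=\chi(b^{q+1})b^{(q+1)/2}$, so their ratio is $-\varepsilon\chi(\delta b^{q+1})$. But $a^2h^2=4(bc)^{q+1}$ gives $\delta=-b^{q+1}\Delta/h^2$, and so the ratio is $1$.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{main}
Let $q$ and $r\ge3$ be odd, and let $\cO$ be elliptic or hyperbolic. For all $\alpha\in\Gamma_-$ and $\beta\in\Gamma_+$, the set
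\[
\cV_{\alpha,\beta}=\cB\cup\cS_\alpha\cup\cE_\beta
\]
is a quasi-Hermitian variety of $\PG(r,q^2)$. The hyperplane $P^\perp$ meets it in $N_{r-1}+q^{r-1}$ points if and only if $P\in\cV_{\chi(-1)\alpha,-\chi(-1)\beta}$.
\end{theorem}
\begin{proof}
Let $\sigma_1,\sigma_2$ represent the classes of $\cS_\alpha,\cE_\beta$. Put $f=f_{\sigma_1}+f_{\sigma_2}$ and $f^\sharp=f_{\sigma_1^\sharp}+f_{\sigma_2^\sharp}$. Then $f\circ\Phi$ and $f^\sharp\circ\Phi$ are the functions $F_\cX$ of the two sets in the statement. Both $\hat f$ and $\widehat{f^\sharp}$ equal $q^2$ at $0$. By Lemma~\ref{key} i), both vanish at the other zeros of $\delta$, because $\chi(\Delta(\sigma_1))=-\chi(\Delta(\sigma_2))$. As $m$ is even, Lemmas~\ref{fourier} and \ref{key} ii) give
\begin{align*}
\widehat{f\circ\Phi}(y)&=q^{2m-1}1_{\{0\}}(y)+q^{m-3}\sum_{\tau\ne0}\widehat{f^\sharp}(\tau)\psi(\tau\cdot\Phi(y))\\
&=q^{2m-1}1_{\{0\}}(y)+q^m\big(f^\sharp(\Phi(y))-q^{-1}\big).
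\end{align*}
This is \eqref{crit}.
\end{proof}

Note that $\cV_{0,0}=\cH$. For $\cO=\cQ^-(3,q)$ the other sets are the surfaces of \cite{LLP}, whose orbits $\cH_1,\cH_2$ are our $\cS_0,\cE_0$. The same proof recovers Pavese's theorem on $\cD$: for $f=f_{(2,1)}+f_{(-2,1)}$ we have $\hat f(\tau)=-q\chi(\delta(\tau))$ for $\tau\neq0$, and we can take $f^\sharp=f$.

\section{The classification}\label{s3}

Let $\cX$ be a $K$-invariant point set, and let $\|\cX\|=(q^2-1)|\cX|$ be the number of vectors representing its points. Denote by $o,z,w,d_\pm,t_\pm$ the proportions of $\cO,\cZ,\cE_\infty,\Sigma_\pm,\cT_\pm$ that lie in $\cX$, with $z=1$ if $\cZ$ is empty. Let $s$ and $e$ count the orbits in $\cX$ with $Q\ne0$ whose real lines are secant and external, respectively.

For even $q$, we let $d_+=d_-$ and $t_+=t_-$ be the proportions of $\Sigma\setminus\cO$ and of $\cT$, and we count each orbit twice in $s$ and $e$. Put
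\[
d=d_++d_-,\qquad t=t_++t_-,\qquad n=t+s+e .
\]
Thus $s\le q$ and $e\le q-2$, and $d,t,s,e$ are even when $q$ is even.

\subsection{Odd dimension}

Let $r=2k-1$. Put $A=q^{k-1}$ if $\cO$ is hyperbolic and $A=-q^{k-1}$ if $\cO$ is elliptic. We use the standard counts in $V$. There are $(qA-1)(A+1)$ non-zero singular vectors, and $(qA-1)A$ vectors with a given non-zero value of $Q$. The number of independent pairs with given $Q(u),B(u,v),Q(v)$ is $qA-1$ times
\[
(A^2-1)(A+q),\qquad A(A^2-1),\qquad A^2(A+1),\qquad A^2(A-1),
\]
according as their span is totally singular, tangent, secant or external. Multiplying by the class sizes, we get
\begin{multline}\label{size}
\frac{\|\cX\|}{qA-1}=o(q+1)(A+1)+z(A^2-1)(A+q)+w(q-1)A^2(A-1)\\
+\frac{q^2-1}{2}A\big(d+t(A^2-1)+sA(A+1)+eA(A-1)\big).
\end{multline}
We have $|\cX|=N_r$ exactly when this equals $(qA+1)(qA^2+1)$. If $o=1$, and $z=1$ or $A=q$, that condition becomes
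\begin{equation}\label{size2}
(q+1)\big(d-t+4(z-1)+A(s-e)+A^2(n-2)\big)+2wA(A-1)=0 .
\end{equation}

\begin{lemma}\label{num}
Let $\cO\ne\cQ^+(3,q)$ and $|\cX|=N_r$. Then $o=z=1$ and $d=t$. If also $A\ne-3$, then $(s,e,t,w)$ is $(1,1,0,0)$ or $(0,0,2,0)$, or else $A=-q$ and $(s,e,t,w)=(2,0,0,1)$.
\end{lemma}
\begin{proof}
Reducing \eqref{size} modulo $A$ gives $o(q+1)-zq\equiv1$. Either $|A|\ge q^2$, or $A=-q$ and $z=1$. In both cases $o=z=1$. Reducing \eqref{size2} modulo $A$, or modulo $2A$ for even $q$, gives $d=t$. Hence
\[
(q+1)\big(s-e+A(n-2)\big)=2w(1-A).
\]
The right-hand side is zero or has the sign of $-A$. If $n\ge3$, the left-hand side has the sign of $A$, unless $n=3$ and $s=q=-A$, in which case $A=-3$. The value $n=0$ is impossible by size. If $n=1$, then $q$ is odd and $(q+1)(|A|-1)\le2(|A|+1)$, so again $A=-3$.

So let $n=2$. If $w=0$, then $s=e$. If $w=1$, then $|A-1|\le q+1$. This gives $A=-q$ and $s=2$, or $(q,A,e)=(2,4,2)$, which contradicts $e\le q-2$.
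\end{proof}

For $\cO=\cQ^+(3,q)$, let $\cZ'$ and $\cT'_\pm$ denote arbitrary $K$-orbits in $\cZ$ and $\cT_\pm$. Consider the following sets, where $\alpha\in\Gamma_-$, $\beta\in\Gamma_+$ and $\epsilon=\pm$.
\begin{equation}\label{exc}
\begin{array}{c|l}
q\text{ odd}&\Sigma\cup\cZ'\cup\cS_\alpha\cup\cE_\beta\\ \hline
q=2&\cO\cup\cS,\quad\text{where $\cS$ is the unique orbit with secant real lines}\\ \hline
q=3&\Sigma\cup\cS_\alpha\cup\cT'_+\cup\cT'_-\\
&\cO\cup\cZ'\cup\cS_\alpha\cup\cT'_+\cup\cT'_-\\
&\cO\cup\cZ'\cup\cS_\alpha\cup\cE_\infty\cup\Sigma_\epsilon\cup\cT'_{-\epsilon}\\ \hline
q=5&\cO\cup\cS_\alpha\cup\cT'_+\cup\cT'_-
\end{array}
\end{equation}

\begin{prop}\label{odd}
Let $r$ be odd and let $\cX$ be quasi-Hermitian. Then $\cX=\cD$, or $q$ is odd and $\cX=\cV_{\alpha,\beta}$, or $\cO=\cQ^+(3,q)$ and $\cX$ appears in \eqref{exc}.
\end{prop}
\begin{proof}
For $r\ge5$ apply Lemma~\ref{num}. Let $r=3$ and put $n_\epsilon=2t_\epsilon+s+e$. Take a real plane meeting $\cO$ in a non-degenerate conic. For odd $q$, its tangents meet only one of the sets $\cT_\epsilon$, and both signs occur. Since $K$ is transitive on the planes of each kind, the two halves of $\cT_\epsilon$, if it splits, meet the plane equally. So, for every $q$, the plane meets $\cX$ in
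\[
o(q+1)+d_\epsilon\frac{q(q+1)}2+d_{-\epsilon}\frac{q(q-1)}2+n_\epsilon\frac{q(q^2-1)}2+wq(q-1)
\]
points. This must be $q^3+1$ or $q^3+q^2+1$. Therefore $o=1$ and, for both signs,
\[
d_\epsilon(q+1)+(d_{-\epsilon}+2w)(q-1)+(q^2-1)(n_\epsilon-2)\in\{0,2q\}.
\]
The first two terms add up to at most $4q-2$, and $n_\epsilon$ is even for even $q$. So $(n_\epsilon;d_\epsilon,d_{-\epsilon},w)$ is $(2;0,0,0)$ or $(2;1,1,0)$; or $q=3$ and it is $(2;0,1,1)$ or $(1;1,0,1)$; or $q=2$ and it is $(0;1,1,1)$. The last option violates \eqref{size2}.

Suppose $w=1$. Then $q=3$ and, for one sign $\epsilon$, we have $d_\epsilon=1$, $d_{-\epsilon}=0$, $n_\epsilon=1$ and $n_{-\epsilon}=2$. Hence $t_{-\epsilon}-t_\epsilon=1/2$, so $\cO$ is hyperbolic. Also $(s+e,t)$ is $(0,3/2)$ or $(1,1/2)$. Now \eqref{size2} reads $4z+3(s-e)-t=9/2$. This forces $s=1$ and $z=t=1/2$, which is the third set listed for $q=3$.

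Suppose $w=0$. Then $d_+=d_-$, $t_+=t_-$ and $n=2$, and \eqref{size2} reads
\[
d+4z=4+t-A(s-e).
\]
If $s=e=0$ we get $\cD$. If $s=e=1$, then $(d,z)$ is $(0,1)$ or $(2,1/2)$, which gives $\cV_{\alpha,\beta}$ or the first row of \eqref{exc}. Let $s\ne e$. In the elliptic case $t$ is even, so $t=0$ and $d=\pm2q$, which is impossible. In the hyperbolic case $s=0$ would give $d+4z>6$. So $e=0$ and $d+4z=6-s(q+1)$. The solutions $(q,s,d,z)$ are $(2,2,0,0)$, $(3,1,2,0)$, $(3,1,0,1/2)$ and $(5,1,0,0)$. These are the remaining sets of \eqref{exc}.
\end{proof}

\begin{prop}\label{exist}
All the sets in \eqref{exc} are quasi-Hermitian surfaces.
\end{prop}
\begin{proof}
Each satisfies \eqref{size2}, and so has $(q^2+1)(q^3+1)$ points. Identify sets with their characteristic functions. For a function $\phi$ on points, with sum $|\phi|$, put
\[
\phi^\circ(P)=\frac1{q^2}\Big(\sum_{R\in P^\perp}\phi(R)-\frac{|\phi|}{q^2+1}\Big).
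\]
The square of the point--plane incidence matrix is $q^4I+(q^2+1)J$. Hence $\phi\mapsto\phi^\circ$ is an isometry fixing the constants. Write $\phi\equiv0$ if the values of $\phi^\circ$ are rationals with denominator prime to $q$.

It suffices to prove that $\cX\equiv0$ for each set $\cX$ in \eqref{exc}. Indeed, $|\cX\cap P^\perp|=q^3+1+q^2\cX^\circ(P)$, so $\cX^\circ$ is then integer-valued. Since $\sum\cX^\circ(\cX^\circ-1)=\sum\cX(\cX-1)=0$, its values are $0$ and $1$.

By their intersection numbers, the following are $\equiv0$: every line, the whole space, $\Sigma$, the quadric $Q=0$, $\cD$, and every $\cV_{\alpha,\beta}$. As $\cO\cup\cZ'$ is a disjoint union of lines, we obtain
\[
\cZ'\equiv-\cO,\quad\cE_\infty\equiv\cO,\quad\cT\equiv2\cO,\quad\cS_\alpha+\cE_\beta\equiv\cO,\quad2\cS_\alpha\equiv(1-q)\cO,
\]
the last two for odd $q$. For $q=2$ we obtain $\cS\equiv-\cO$ instead. This settles the first two rows.

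Let $q$ be odd. The group $\widetilde K={\rm PGL}(2,q)\times{\rm PGL}(2,q)$ of similarities fixing both reguli commutes with $\phi\mapsto\phi^\circ$. The group $\widetilde K/K$ of order $4$ permutes the four $K$-orbits in $\cT$ regularly, while ${\rm PSO}(V)$ fixes all other $K$-orbits. So the $K$-invariant functions negated by ${\rm PSO}(V)\setminus K$ are spanned by the two functions $2\cT'_\pm-\cT_\pm$. On this plane $\widetilde K$ acts with two distinct characters, whose eigenvectors $\kappa_1,\kappa_2$ can be taken $\pm1$-valued on $\cT$. Hence $\kappa_i^\circ=\pm\kappa_i$, and
\[
2\cT'_\epsilon-\cT_\epsilon=\tfrac12(\pm\kappa_1\pm\kappa_2)\equiv0 .
\]
Thus $\cT'_++\cT'_-\equiv\cO$. This settles $q=5$ and the first two sets for $q=3$.

For the last set, let $q=3$ and $\rho=\Sigma_\epsilon-\Sigma_{-\epsilon}$. Summing the real tangent lines with signs gives $\cT_\epsilon-\cT_{-\epsilon}+4\rho\equiv0$. Therefore $4(\Sigma_\epsilon+\cT'_{-\epsilon})\equiv6\rho$. The function $\rho$ has total sum $0$, and sum $0$ or $\pm3$ on each plane, so $6\rho\equiv0$. Finally, $\cO+\cZ'\equiv\cS_\alpha+\cE_\infty\equiv0$.
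\end{proof}

\subsection{Even dimension}

Let $r=2k$ and $M=q^r$, and let $\cX$ be quasi-Hermitian. Then $\|\cX\|=(M-1)(qM+1)$. There are $M-1$ non-zero singular vectors in $V$. The number of independent pairs with given $Q(u),B(u,v),Q(v)$ is $(M-1)(M/q-q)$ if their span is totally singular, and $(M-1)M/q$ if it is secant or external. For odd $q$ it is $(M-1)(M/q\pm q^k)$ if the span is tangent, and $M\pm q^k$ vectors have a given non-zero value of $Q$.

For even $q$, let $\langle\nu\rangle$ be the nucleus of $\cO$, with $\nu\in V$. A vector is determined by its image in $W/\langle\nu\rangle$ and its value of $Q$. So Witt's theorem for ${\rm Sp}(r,q)$ shows that the non-real points $P$ with $\nu\notin L_P$ are again classified by their class. The other orbits are $\langle\nu\rangle$, $\cO$, and the $q+1$ sets
\[
\cY_\lambda=\{\langle v+\lambda\nu\rangle\mid v\in V\setminus\{0\},\ Q(v)=0\},\qquad\lambda\in\F_{q^2}^*/\F_q^*,
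\]
each of size $M-1$. Here $\cY_1$ consists of the remaining real points.

For any $q$, fix a real hyperplane $\pi$ meeting $\cO$ in an elliptic quadric. By \eqref{size}, $q^k+1$ divides both $\|\cX\cap\pi\|$ and $(q^2-1)N_{r-1}$. It does not divide $(q^2-1)q^{r-1}$. Hence $|\cX\cap\pi|=N_{r-1}$, and Lemma~\ref{num} applies to $\cX\cap\pi$.

\begin{prop}\label{evenodd}
If $r$ is even and $q$ is odd, then $\cX=\cH$.
\end{prop}
\begin{proof}
The section by $\pi$ gives $o=1$ and $d=t$. The number $M-1$ divides $\|\cY\|$ for every orbit $\cY\neq\Sigma_\pm$. It divides neither $(q^2-1)(M\pm q^k)/2$ nor $(q^2-1)M$. So $d=t=0$, and the size of $\cX$ gives
\[
q+z(M/q-q)+\big(w(q-1)+n(q^2-1)/2\big)M/q=qM .
\]
Reducing modulo $q^2$ gives $z=1$, and then $w=0$ and $n=2$.

Thus $F_\cX=f\circ\Phi$, where $f=f_{\sigma_1}+f_{\sigma_2}$, $\sigma_i=(h_i,c_i)$ and $\Delta(\sigma_i)\ne0$. The same holds for the $K$-invariant quasi-Hermitian variety $\cX^*$, whose data we mark with a star. Every element of $U$ is $\Phi(y)$ for some non-real $\langle y\rangle$. Comparing \eqref{crit} with Lemma~\ref{fourier}, we find that $\widehat{f^*}(\tau)=\chi(\delta(\tau))\hat f(\tau')$ whenever $\delta(\tau)\ne0$. Put $E(a,b)=\sum_i\chi(a^2h_i^2-4(bc_i)^{q+1})$. By Lemma~\ref{key} ii) and iii),
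\begin{equation}\label{EE}
E^*(a,b)=\chi(a^2-b^{q+1})E(a,b)\qquad\text{if }b\ne0\text{ and }a^2\ne b^{q+1}.
\end{equation}
Taking $a=0$ and varying $b$ shows that $\sum_i\chi(c_i^{q+1})=0$, and likewise for the $c_i^*$. So we may assume that $c_1,c_1^*$ are squares and $c_2,c_2^*$ are non-squares.

Put $\mu_i=h_i^2/(4c_i^{q+1})\ne1$. Then $\mu_1$ is zero or a square of $\F_q$, and $\mu_2$ is zero or a non-square. With $\zeta=b^{q+1}\ne0$ we have
\[
E(1,b)=\chi(\mu_1-\zeta)-\chi(\mu_2-\zeta),
\]
which is odd exactly when $\zeta\in\{\mu_1,\mu_2\}$. So \eqref{EE} gives $\mu_i^*=\mu_i$, and hence $E^*(1,b)=E(1,b)$. By \eqref{EE} again, $\chi(\mu_1-\zeta)=\chi(\mu_2-\zeta)$ for all $(q-1)/2$ values of $\zeta$ with $\chi(1-\zeta)=-1$. If $\mu_1\ne\mu_2$, this equality has only $(q-3)/2$ solutions, because $\sum_\zeta\chi((\mu_1-\zeta)(\mu_2-\zeta))=-1$. Therefore $\mu_1=\mu_2=0$, that is, $\cX=\cH$.
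\end{proof}

\begin{prop}\label{eveneven}
If $r$ and $q$ are even, there is no $K$-invariant quasi-Hermitian variety.
\end{prop}
\begin{proof}
Apply Lemma~\ref{num} to $\cX\cap\pi$. The solution $(2,0,0,1)$ would give
\[
\|\cX\|\ge(M-1)\big(q+1+(q^2+q-2)M/q\big),
\]
which is too large. So $\cX\cap\pi=\cH\cap\pi$. Here $\cH$ is a cone with vertex $\langle\nu\rangle$, and it has $1+q^2N_{r-1}=N_r+M$ points.

Every orbit outside $\cH$ meets $\pi$. So $\cX\subset\cH$, and $\cH\setminus\cX$ is a union of orbits disjoint from $\pi$, with $M$ points in total. The only candidates are $\langle\nu\rangle$, the sets $\cY_\lambda$ with $\lambda\notin\F_q$, and, for $r=4$, the orbit of size $q(M-1)$ on totally singular lines. Hence $\cH\setminus\cX=\{\langle\nu\rangle\}\cup\cY_\lambda$ for some $\lambda\notin\F_q$.

Take a real singular vector $y\neq0$ in $\pi$, and consider the hyperplane $\{x+\lambda B(x,y)\nu\mid x\in\pi\}$. It misses the vertex, so it contains $N_{r-1}$ points of $\cH$. It contains the point $\langle v+\lambda\nu\rangle$ of $\cY_\lambda$ exactly when $v\in\pi$ and $B(v,y)=1$. There are $q^{r-2}$ such singular vectors $v$. So this hyperplane meets $\cX$ in $N_{r-1}-q^{r-2}$ points, a contradiction.
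\end{proof}

Theorem~\ref{main} and Propositions~\ref{odd}--\ref{eveneven} give the classification.

\begin{theorem}\label{class}
Let $r\ge3$ and let $q$ be any prime power. The $K$-invariant quasi-Hermitian varieties of $\PG(r,q^2)$ are precisely the following:
\begin{itemize}
\item[i)] $\cD$ and the $q(q-2)$ varieties $\cV_{\alpha,\beta}$, if $r$ and $q$ are odd;
\item[ii)] $\cH$, if exactly one of $r$ and $q$ is even;
\item[iii)] in addition to these, the surfaces \eqref{exc}, if $\cO=\cQ^+(3,q)$.
\end{itemize}
If $r$ and $q$ are both even, there are none.
\end{theorem}

\section{The isomorphism issue and the known examples}\label{s4}

Let $q$ and $r$ be odd, and let $\cV=\cV_{\alpha,\beta}$ with $(\alpha,\beta)\ne(0,0)$. As in \cite{AG,LLP}, we use the lines contained in the variety as an invariant.

\begin{lemma}\label{lines}
The lines contained in $\cV$ are those joining a point $\langle x\rangle\in\cB$ to another point $\langle y\rangle\in\cV\cap\langle x,\bar x\rangle^\perp$. Each point of $\cO$ lies on $N_{r-2}$ of them, and every other point lies on fewer.
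\end{lemma}
\begin{proof}
For such $x$ and $y$ we have $\Phi(y+\lambda x)=\Phi(y)$, so the line lies in $\cV$. Conversely, let $\ell\subset\cV$ be a line. The zeros of $Q$ on $\ell$ belong to $\cB$. If $Q$ vanishes on $\ell$, then so do $H$ and its sesquilinear form, and any point of $\ell$ can serve as $\langle x\rangle$. If $Q$ has a single zero $\langle x\rangle$ on $\ell=\langle x,y\rangle$, then $B(x,y)=0$ and
\[
\Phi(y+\lambda x)=\big(H(y)+\Tr(\lambda^qB(\bar x,y)),\,Q(y)\big).
\]
At most two classes occur here and $q\ge3$, so $B(\bar x,y)=0$.

Suppose that $Q$ is non-degenerate on $\ell$. It takes non-zero square values and non-square values equally often, and its quadratic character is constant on a class. So the points of $\ell\setminus\cB$ are divided equally between $\cS_\alpha$ and $\cE_\beta$. Now $|\ell\cap\cB|\in\{0,2\}$ and $|\ell\cap\cH|\in\{1,q+1,q^2+1\}$. So $\cH$ contains a point of $\ell\setminus\cB$, and hence one of the two halves. Then $|\ell\cap\cH|\ge(q^2+1)/2>q+1$, so $\ell\subset\cH$ and $\alpha=\beta=0$, a contradiction.

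The lines through $P\in\cO$ cover $\cV\cap P^\perp$, which has $1+q^2N_{r-2}$ points by Theorem~\ref{main}. The lines through $P\in\cZ$ cover $\cV\cap L_P^\perp$. For $R\in L_P\cap\cO$ this is a proper subset of $\cV\cap R^\perp$, since $\cO\cap R^\perp$ spans $R^\perp$. The lines through $P\in\cV\setminus\cB$ correspond to the points of $\cB\cap L_P^\perp$. These form a proper subset of the $N_{r-2}$ points of $\cH\cap L_P^\perp$, because a non-degenerate real line has $q+1$ points of $\cH$ and at most two of $\cB$.
\end{proof}

\begin{theorem}\label{iso}
The variety $\cV$ is not Hermitian, it determines $\cO$, and its stabilizer in ${\rm PGL}(r+1,q^2)$ is ${\rm O}(V)/\{\pm1\}$. For a fixed $\cO$, a collineation maps $\cV_{\alpha,\beta}$ to $\cV_{\alpha',\beta'}$ if and only if
\[
(\alpha',\beta')=\pm(\alpha^\theta,\beta^\theta)\quad\text{for some }\theta\in{\rm Aut}(\F_{q^2}).
\]
In particular, if $q=p^l$ with $p$ prime, each of the two types of quadric gives at least $(q^2-2q-1)/(4l)$ inequivalent non-Hermitian varieties, and the two types are never equivalent.
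\end{theorem}
\begin{proof}
The first two claims follow from Lemma~\ref{lines}. So an equivalence preserves the type of $\cO$, and for a fixed $\cO$ it preserves $\cO$.

A projectivity fixing $\cO$ pointwise is the identity. Indeed, it fixes pointwise the plane of each non-degenerate conic of $\cO$. So non-orthogonal points of $\cO$ lie in the same eigenspace, the non-orthogonality graph on $\cO$ is connected, and $\cO$ spans the space.

It follows that a collineation preserving $\cO$ commutes with conjugation, and so preserves $\Sigma$. Thus it is induced by a $\theta$-semilinear map $\varphi$ with $\varphi(V)=V$ and $Q(\varphi x)=\mu Q(x)^\theta$, for some $\mu\in\F_q^*$. Then also $H(\varphi x)=\mu H(x)^\theta$. Hence $\varphi$ preserves $\chi(\Delta)$ and sends $\gamma$ to $\chi(\mu)\gamma^\theta$. Since $m$ is even, all pairs $(\chi(\mu),\theta)$ occur. Finally, a projectivity fixing $\cV$ has $\chi(\mu)=1$, and so is induced by an isometry.
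\end{proof}

We compare $\cV$ with three known kinds of examples. The varieties obtained by pivoting a Hermitian variety in one point \cite{DS}, and those of \cite{ACK}, admit non-trivial elations. Pavese's varieties $\cD$ admit all similarities of their quadric. A union of $q^r+1$ pairwise disjoint subspaces of dimension $(r-1)/2$ is also quasi-Hermitian, see \cite{CK}.

\begin{cor}
The variety $\cV$ is not equivalent to any of these examples.
\end{cor}
\begin{proof}
The group ${\rm O}(V)$ contains no transvection, as $q$ is odd, so $\cV$ admits no elation. The projective similarity groups have orders $|{\rm O}^\pm(m,q)|$, and both exceed $|{\rm O}(V)|/2$.

For the last kind, choose $P\in\cS_\alpha\cup\cE_\beta$ with $L_P^\perp$ elliptic, and let $\Pi\subset\cV$ be a subspace through $P$. By Lemma~\ref{lines}, $\Pi\cap L_P^\perp$ is a hyperplane of $\Pi$ contained in $\cB$. Together with its conjugate it spans a totally singular real subspace of $L_P^\perp$, whose vector dimension is at most $(r-3)/2$. So $\Pi$ has projective dimension at most $(r-3)/2$.
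\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} shows that the construction of \cite{LLP} works in the whole range predicted there. Theorem~\ref{class} shows that this range is exact. For even $q$ or even $r$, the only non-Hermitian $K$-invariant quasi-Hermitian variety is one surface of $\PG(3,4)$. Any further analogue in those cases must therefore come from a different group. We have not considered the plane case $r=2$, nor the equivalences among the surfaces \eqref{exc}.

\end{document}
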